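\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of Unobstructedness for\\[1ex] Calabi-Yau Page-$1$-$\del\delbar$-Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} We give a short proof of the theorem of Popovici, Stelzig and Ugarte on deformations of Calabi-Yau page-$1$-$\del\delbar$-manifolds. A local computation shows that its hypothesis forces the dimension to be at most $2$. Serre duality then shows that either the obstruction space vanishes or the first-order deformations can be chosen integrable as they stand. We also give a direct proof of the variant in which the hypothesis is imposed only on a subcomplex of forms, which does have examples in higher dimension.}

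\section{Introduction}

In this paper, we revisit the analogue of the Bogomolov-Tian-Todorov theorem ([Tia87], [Tod89]) obtained in [PSU22] for the {\bf page-$1$-$\del\delbar$-manifolds} of [PSU20]. Manifolds are compact and connected, and {\it Calabi-Yau} means that the canonical bundle is trivial. The other terms are recalled in \S\ref{section:background}.

\begin{The}[{[PSU22, Theorem 1.2]}]\label{The:PSU}
Let $X$ be an $n$-dimensional {\bf Calabi-Yau page-$1$-$\del\delbar$-manifold} and $u$ a nowhere zero holomorphic $n$-form. Assume that
\begin{equation}\label{eqn:H}
\psi\lrcorner(\rho\lrcorner u)\in\Zc_2^{n-2,\,2}
\end{equation}
whenever $\psi,\rho\in C^\infty_{0,1}(X,T^{1,0}X)$ satisfy $\psi\lrcorner u,\ \rho\lrcorner u\in\ker d\cup\im\del$. Then:

(i) the {\bf essential Kuranishi family} of $X$ is unobstructed;

(ii) so is the whole {\bf Kuranishi family}, provided that $\Zc_1^{n-1,\,1}=\Zc_2^{n-1,\,1}$.
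\end{The}

The original proof constructs a power series solution of the integrability equation. Each term is kept $\del$-exact by means of the Tian-Todorov lemma, a characterisation of the page-$1$-$\del\delbar$-property from [PSU21, Theorem 4.3] and the solution of a $\del\delbar$-equation.

\vspace{2ex}

(I)\, In \S\ref{section:proof} we dispense with this construction and prove a sharper statement.

\begin{The}\label{The:main}
Let $X$ be as in Theorem \ref{The:PSU}, without the extra assumption in (ii). Then $n\leq2$ and at least one of the following holds:

(a) $H^{0,2}(X,T^{1,0}X)=0$;

(b) some basis of $H^{0,1}(X,T^{1,0}X)$ has representatives all of whose brackets vanish.

\noindent In either case, both the Kuranishi family and the essential one are {\bf unobstructed}.
\end{The}

The proof uses a cut-off function, Serre duality and a classical fact about $1$-forms on surfaces. It is short because the hypothesis, imposed on all smooth forms, is {\bf never satisfied when $n\geq3$}. This corrects [PSU22, Lemma 4.3], where it is asserted for the Iwasawa manifolds $I^{(3)}$ and $I^{(5)}$ on the basis of computations with invariant forms.

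\vspace{2ex}

(II)\, In higher dimensions, the useful statement is therefore the following variant. We write $A_X$ for the double complex of smooth $\C$-valued forms.

\begin{The}[{[PSU22, Remark 4.5]}]\label{The:sub}
Let $X$ be an $n$-dimensional Calabi-Yau page-$1$-$\del\delbar$-manifold, $u$ a nowhere zero holomorphic $n$-form, and $C\subset A_X$ a {\bf sub-double-complex} whose inclusion induces isomorphisms in $\del$- and $\delbar$-cohomology. Put
$$T:=\{\psi\in C^\infty_{0,1}(X,T^{1,0}X)\mid\psi\lrcorner u\in C\cap(\ker d\cup\im\del)\}.$$
If all $\psi,\rho\in T$ satisfy \eqref{eqn:H} and $\del(\psi\lrcorner(\rho\lrcorner u))\in C$, then (i) and (ii) of Theorem \ref{The:PSU} hold.
\end{The}

We prove it in \S\ref{section:sub}, independently of \S\ref{section:proof}. Taking $C=A_X$ gives a second proof of Theorem \ref{The:PSU}, which makes no use of the bound on $n$. The strategy in \S\ref{section:sub} remains that of Tian and Todorov, as adapted in [PSU22]. The gain is that a short diagram chase and the definition of the page-$1$-$\del\delbar$-property replace [PSU21, Theorem 4.3], the minimal $L^2$-solutions and the structure theory of double complexes [Ste21].

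Related criteria are due to Popovici [Pop19, Observation 3.5] and to Wan and Xia [WX25, Theorem 1.5]. They require the Fr\"olicher differential $d_1$ to vanish on $E_1^{n-2,\,2}$. This excludes $I^{(3)}$, which Theorem \ref{The:sub} covers (see \S\ref{section:examples}).

\section{Background and preliminaries}\label{section:background}

\subsection{The page-$1$-$\del\delbar$-property}

Let $\Zc_1^{p,q}$ be the space of $\delbar$-closed $(p,q)$-forms and $\Zc_2^{p,q}:=\{\gamma\in\Zc_1^{p,q}\mid\del\gamma\in\im\delbar\}$. The space $E_2^{p,q}(X)$ of the Fr\"olicher spectral sequence is the quotient of $\Zc_2^{p,q}$ by the forms $\del\zeta+\delbar\xi$ with $\delbar\zeta=0$.

One calls $X$ a {\bf page-$1$-$\del\delbar$-manifold} if all $E_2$-classes have $d$-closed representatives and these induce isomorphisms $\bigoplus_{p+q=k}E_2^{p,q}(X)\simeq H^k_{DR}(X,\C)$. We only need the first requirement. It writes any $\gamma\in\Zc_2^{p,q}$ as $\gamma_0+\del\zeta+\delbar\xi$ with $d\gamma_0=0$ and $\delbar\zeta=0$. Since $\del\zeta$ is then $d$-closed,
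\begin{equation}\label{eqn:P}
\mbox{for every }\gamma\in\Zc_2^{p,q}\mbox{ there is a }(p,q-1)\mbox{-form }\xi\mbox{ with }d(\gamma-\delbar\xi)=0.
\end{equation}

\subsection{Small deformations}

Near any point there are holomorphic coordinates in which $u=dz_1\wedge\dots\wedge dz_n$: if $u=f\,dw_1\wedge\dots\wedge dw_n$, replace $w_1$ by a primitive of $f$ with respect to $w_1$. Let $\del_i:=\del/\del z_i$, acting on forms through their coefficients, and let $\iota_i$ be the contraction with $\del_i$. For $\psi=\sum\psi^i\otimes\del_i$ and $\rho=\sum\rho^i\otimes\del_i$ in $C^\infty_{0,1}(X,T^{1,0}X)$, one has
\begin{equation}\label{eqn:bracket}
\psi\lrcorner\alpha=\sum_i\psi^i\wedge\iota_i\alpha,\qquad
[\psi,\rho]=\sum_{i,j}(\psi^i\wedge\del_i\rho^j+\rho^i\wedge\del_i\psi^j)\otimes\del_j.
\end{equation}
The map $\psi\mapsto\psi\lrcorner u$ identifies $T^{1,0}X$-valued $(0,q)$-forms with $(n-1,q)$-forms and commutes with $\delbar$.

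We say that a $\delbar$-closed $\psi_1\in C^\infty_{0,1}(X,T^{1,0}X)$ {\it extends} if there are $\psi_2,\psi_3,\dots$ such that
\begin{equation}\label{eqn:MC}
\delbar\psi_\nu=\frac12\sum_{\mu=1}^{\nu-1}[\psi_\mu,\psi_{\nu-\mu}],\qquad\nu\geq2.
\end{equation}

\begin{Def}[{[PSU22, \S2.1 and Definition 4.1]}]
The {\bf Kuranishi family} is {\it unobstructed} if some basis of $H^{0,1}(X,T^{1,0}X)$ has representatives $\beta_1,\dots,\beta_m$ all of whose linear combinations extend. The {\bf essential Kuranishi family} is {\it unobstructed} if each class in $E_2^{n-1,1}(X)$ contains a form $\psi_1\lrcorner u$ such that $\psi_1$ extends.
\end{Def}

As in [PSU22], convergence is not part of the definition, since it is supplied by the general theory [Kur62].

\subsection{Two classical facts}

{\bf Serre duality} [Ser55] says that the pairing $(\alpha,\beta)\mapsto\int_X\alpha\wedge\beta$ between $H^{p,q}_{\delbar}(X)$ and $H^{n-p,n-q}_{\delbar}(X)$ is non-degenerate.

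On every compact complex {\bf surface}, the Fr\"olicher spectral sequence degenerates at $E_1$ [BHPV04, Chapter IV, \S2]. We only use this for $1$-forms:
\begin{equation}\label{eqn:S}
\mbox{if }n=2,\mbox{ holomorphic $1$-forms are $d$-closed and }\Zc_1^{0,1}=\Zc_2^{0,1}.
\end{equation}
A short proof of \eqref{eqn:S} is recalled in Remark \ref{Rem:surfaces}.

\section{Unobstructedness under the hypothesis on all forms}\label{section:proof}

\begin{proof}[Proof of Theorems \ref{The:PSU} and \ref{The:main}]
{\it Step 1: $n\leq2$.} Suppose that $n\geq3$. In a chart around a point $x$, write $u=dz_1\wedge dz_2\wedge\sigma$ with $\sigma=dz_3\wedge\dots\wedge dz_n$. Let $\chi$ be a smooth function with compact support in the chart, equal to $1$ near $x$. Define $\psi$ and $\rho$ on $X$ by
$$\psi\lrcorner u=-\del(\chi\,z_2\bar z_3\,d\bar z_1\wedge\sigma),\qquad\rho\lrcorner u=\del(\chi\,z_1\,d\bar z_2\wedge\sigma).$$
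Near $x$ we have $\psi=\bar z_3\,d\bar z_1\otimes\del_1$ and $\rho\lrcorner u=dz_1\wedge d\bar z_2\wedge\sigma$, so
$$\psi\lrcorner(\rho\lrcorner u)=\bar z_3\,d\bar z_1\wedge d\bar z_2\wedge\sigma.$$
This form is not $\delbar$-closed, contradicting \eqref{eqn:H}.

\vspace{1ex}

{\it Step 2: (a) or (b) holds.} For $n=1$, (a) is trivial. Let $n=2$ and let $V$ be the space of $d$-closed $(0,1)$-forms. By \eqref{eqn:S}, $\overline V=H^{1,0}_{\delbar}(X)$. The map $V\to H^{0,1}_{\delbar}(X)$ is surjective by \eqref{eqn:S} and \eqref{eqn:P}. It is injective because a function $f$ with $\del\delbar f=0$ is constant.

If $V=0$, then $H^{0,2}(X,T^{1,0}X)\simeq H^{1,2}_{\delbar}(X)\simeq H^{1,0}_{\delbar}(X)^\star=0$, which is (a).

Otherwise, take $0\neq a\in V$. As $u$ trivialises $K_X$, the class of $u\wedge a$ in $H^{2,1}_{\delbar}(X)$ is non-zero, so Serre duality gives $b\in V$ with $\int_Xu\wedge a\wedge b\neq0$. The holomorphic $2$-form $\bar a\wedge\bar b$ is thus a non-zero constant multiple of $u$. Hence $(\bar a,\bar b)$ is a global coframe of closed holomorphic forms. Its dual frame $(\theta_1,\theta_2)$ trivialises $T^{1,0}X$, so
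$$H^{0,1}(X,T^{1,0}X)\simeq(V\otimes\theta_1)\oplus(V\otimes\theta_2).$$
In local coordinates with $dz_1=\bar a$ and $dz_2=\bar b$, we have $\theta_i=\del_i$, and the forms in $V$ have antiholomorphic coefficients. By \eqref{eqn:bracket}, the bracket vanishes identically on the right-hand side. This is (b).

\vspace{1ex}

{\it Step 3: conclusion.} In case (b), take $\psi_\nu=0$ for all $\nu\geq2$. Case (a) is the classical situation of [KNS58]: by the Jacobi identity, the right-hand side of each equation \eqref{eqn:MC} is $\delbar$-closed once the previous equations hold, so it is $\delbar$-exact. Thus the Kuranishi family is unobstructed. So is the essential one, because any $\eta\in\Zc_2^{n-1,1}$ differs from some $(\sum t_j\beta_j)\lrcorner u$ by a $\delbar$-exact form, which does not change its $E_2$-class.
\end{proof}

\begin{Rem}\label{Rem:surfaces}
Here is a standard argument for \eqref{eqn:S} (compare [BHPV04, Chapter IV] and [Buc99]). If $\alpha$ is a holomorphic $1$-form, then $\int_Xd\alpha\wedge d\bar\alpha=0$ forces $d\alpha=0$.

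Now let $a\in\Zc_1^{0,1}$ and fix a Hermitian metric $\omega$. Up to a constant, $f\mapsto(\omega\wedge\del\delbar f)/\omega^2$ has the principal symbol of the Laplacian, so it has index $0$. Its kernel is $\C$ by the maximum principle, so its cokernel is a line. Hence there are constants $(c,c')\neq(0,0)$ and a function $f$ such that the $d$-exact $(1,1)$-form $\kappa=c\,\del a+c'\,\delbar\bar a+\del\delbar f$ satisfies $\omega\wedge\kappa=0$. Then $\star\kappa=-\kappa$, so $\|\kappa\|^2=-\int_X\kappa\wedge\bar\kappa=0$. One of the equations $\kappa=0$, $\bar\kappa=0$ gives $\del a\in\im\delbar$.
\end{Rem}

\section{Unobstructedness under the hypothesis on a subcomplex}\label{section:sub}

For Theorem \ref{The:sub} we do need the Tian-Todorov identity, whose proof we include.

\begin{Lem}[{[Tia87], [Tod89]}]\label{Lem:TT}
If $\psi\lrcorner u$ and $\rho\lrcorner u$ are $\del$-closed, then $[\psi,\rho]\lrcorner u=-\del(\psi\lrcorner(\rho\lrcorner u))$.
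\end{Lem}

\begin{proof}
Where $u=dz_1\wedge\dots\wedge dz_n$, the assumption reads $\sum\del_i\psi^i=\sum\del_i\rho^i=0$. From $\psi\lrcorner(\rho\lrcorner u)=-\sum\psi^i\wedge\rho^j\wedge\iota_i\iota_ju$ and $dz_k\wedge\iota_i\iota_ju=\delta_{ki}\,\iota_ju-\delta_{kj}\,\iota_iu$, we get
\[-\del(\psi\lrcorner(\rho\lrcorner u))=\sum_{i,j}\del_i(\psi^i\wedge\rho^j+\rho^i\wedge\psi^j)\wedge\iota_ju=[\psi,\rho]\lrcorner u.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{The:sub}]
We first claim that, for every $(n-1,1)$-form $\eta$,
\begin{equation}\label{eqn:chase}
d\eta\in C\quad\Longrightarrow\quad\eta+\del\delbar b\in C\ \mbox{ for some $(n-2,0)$-form }b.
\end{equation}
Indeed, the rows and columns of $Q:=A_X/C$ are exact. In $Q$ we have $\del\eta=\delbar\eta=0$, so $\eta=\delbar a$ with $a\in Q^{n-1,0}$ and $\delbar\del a=0$. Since $\delbar$ is injective on $Q^{n,0}$, we get $\del a=0$. So $a=\del b$ and $\eta=-\del\delbar b$ in $Q$, as claimed.

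Let $\psi,\rho\in T$. Applying Lemma \ref{Lem:TT} and \eqref{eqn:P} to $\gamma:=\psi\lrcorner(\rho\lrcorner u)$ gives
$$[\psi,\rho]\lrcorner u=-\del\gamma=\delbar\del\xi=d(\del\xi),$$
and this form lies in $C$ by assumption. By \eqref{eqn:chase}, some $\del(\xi+\delbar b)$ lies in $C$. It equals $\tau\lrcorner u$ with $\tau\in T$ and $\delbar\tau=[\psi,\rho]$. Thus the linear span $W$ of $T$ satisfies
\begin{equation}\label{eqn:W}
[W,W]\subset\delbar W.
\end{equation}
Consequently, every $\delbar$-closed $\psi_1\in W$ extends: choose any linear right inverse $G$ of $\delbar:W\to\delbar W$ and put $\psi_\nu:=\frac12G\sum_{\mu=1}^{\nu-1}[\psi_\mu,\psi_{\nu-\mu}]$.

Finally, by \eqref{eqn:P} and \eqref{eqn:chase}, every $\eta\in\Zc_2^{n-1,1}$ is $\delbar$-cohomologous to a $d$-closed form in $C$, hence to $\psi_1\lrcorner u$ for some $\psi_1\in W\cap\ker\delbar$. This proves (i). If $\Zc_1^{n-1,1}=\Zc_2^{n-1,1}$, it shows that the vector space $W\cap\ker\delbar$ surjects onto $H^{0,1}(X,T^{1,0}X)$, which proves (ii).
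\end{proof}

\section{Examples and explicit computations}\label{section:examples}

This section only illustrates the scope of the hypotheses.

\vspace{1ex}

$\bullet$ {\it Surfaces.} On a Calabi-Yau surface, Serre duality shows that every $(0,2)$-form can be written as $c\,\bar u+\delbar\xi$ with $c\in\C$, so it lies in $\Zc_2^{0,2}$. On a curve, \eqref{eqn:H} is trivial. Hence the assumption \eqref{eqn:H} of Theorem \ref{The:PSU} is equivalent to $n\leq2$. For surfaces, cases (a) and (b) of Theorem \ref{The:main} are the K3 surfaces and the tori of Kodaira's classification [Kod64], which we did not use.

\vspace{1ex}

$\bullet$ {\it The manifolds $I^{(3)}$ and $I^{(5)}$.} For $n=3,5$, the nilmanifold $I^{(n)}$ has an invariant holomorphic coframe $\varphi_1,\dots,\varphi_n$ with
$$d\varphi_1=d\varphi_2=0,\qquad d\varphi_3=\varphi_{12},\qquad d\varphi_4=\varphi_{13},\qquad d\varphi_5=\varphi_{23},$$
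where $\varphi_{ij\dots}=\varphi_i\wedge\varphi_j\wedge\cdots$ and the last two equations are dropped if $n=3$. Let $(\theta_i)$ be the dual frame and $u=\varphi_{1\dots n}$. The complex $C$ of invariant forms computes the $\delbar$- and $\del$-cohomologies [Sak76].

Set $(w_1,\dots,w_5)=(1,1,2,3,3)$ and let $W'$ be spanned by the $\bar\varphi_k\otimes\theta_i$ with $w_k\leq w_i$. The bracket of two generators is $(\bar\varphi_k\wedge\bar\varphi_l)\otimes[\theta_i,\theta_j]$. If non-zero, it equals $\pm\delbar(\bar\varphi_r\otimes\theta_s)$ with $w_r=w_k+w_l\leq w_i+w_j=w_s$. So $W'$ satisfies \eqref{eqn:W}.

On $I^{(3)}$, we have $T\subset W'$ and all invariant $(1,2)$-forms are $\delbar$-closed. By Lemma \ref{Lem:TT}, the hypotheses of Theorem \ref{The:sub} hold, in agreement with [PSU22, \S5.2].

On $I^{(5)}$, condition \eqref{eqn:H} fails even for invariant forms. Take $\psi=\bar\varphi_2\otimes\theta_1$ and $\rho=\bar\varphi_4\otimes\theta_3$. Then $d(\psi\lrcorner u)=0$ and $\rho\lrcorner u=-\del(\bar\varphi_4\wedge\varphi_{345})$, but $\psi\lrcorner(\rho\lrcorner u)=-\bar\varphi_2\wedge\bar\varphi_4\wedge\varphi_{245}$ is not $\delbar$-closed. However, $W'$ contains the forms $\bar\varphi_1\otimes\theta_i$ and $\bar\varphi_2\otimes\theta_i$, which represent a basis of $H^{0,1}(X,T^{1,0}X)$. So \eqref{eqn:W} still yields the unobstructedness of $I^{(5)}$, a result of Rollenske [Rol11].

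\vspace{3ex}

\noindent{\bf References.}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[BHPV04]\, W. Barth, K. Hulek, C. Peters, A. Van de Ven --- {\it Compact Complex Surfaces} --- 2nd edition, Springer, 2004.

[Buc99]\, N. Buchdahl --- {\it On Compact K\"ahler Surfaces} --- Ann. Inst. Fourier {\bf 49} (1999), 287--302.

[KNS58]\, K. Kodaira, L. Nirenberg, D. C. Spencer --- {\it On the Existence of Deformations of Complex Analytic Structures} --- Ann. of Math. {\bf 68} (1958), 450--459.

[Kod64]\, K. Kodaira --- {\it On the Structure of Compact Complex Analytic Surfaces, I} --- Amer. J. Math. {\bf 86} (1964), 751--798.

[Kur62]\, M. Kuranishi --- {\it On the Locally Complete Families of Complex Analytic Structures} --- Ann. of Math. {\bf 75} (1962), 536--577.

[Pop19]\, D. Popovici --- {\it Holomorphic Deformations of Balanced Calabi-Yau $\del\delbar$-Manifolds} --- Ann. Inst. Fourier {\bf 69} (2019), 673--728.

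[PSU20]\, D. Popovici, J. Stelzig, L. Ugarte --- {\it Higher-Page Hodge Theory of Compact Complex Manifolds} --- arXiv:2001.02313.

[PSU21]\, D. Popovici, J. Stelzig, L. Ugarte --- {\it Higher-Page Bott-Chern and Aeppli Cohomologies and Applications} --- J. reine angew. Math. (2021), doi: 10.1515/crelle-2021-0014.

[PSU22]\, D. Popovici, J. Stelzig, L. Ugarte --- {\it Deformations of Higher-Page Analogues of $\del\delbar$-Manifolds} --- Math. Z. {\bf 300} (2022), 2611--2635; arXiv:2007.15762.

[Rol11]\, S. Rollenske --- {\it The Kuranishi Space of Complex Parallelisable Nilmanifolds} --- J. Eur. Math. Soc. {\bf 13} (2011), 513--531.

[Sak76]\, Y. Sakane --- {\it On Compact Complex Parallelisable Solvmanifolds} --- Osaka J. Math. {\bf 13} (1976), 187--212.

[Ser55]\, J.-P. Serre --- {\it Un th\'eor\`eme de dualit\'e} --- Comment. Math. Helv. {\bf 29} (1955), 9--26.

[Ste21]\, J. Stelzig --- {\it On the Structure of Double Complexes} --- J. London Math. Soc. (2021), doi: 10.1112/jlms.12453.

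[Tia87]\, G. Tian --- {\it Smoothness of the Universal Deformation Space of Compact Calabi-Yau Manifolds and Its Petersson-Weil Metric} --- in Mathematical Aspects of String Theory, World Scientific (1987), 629--646.

[Tod89]\, A. N. Todorov --- {\it The Weil-Petersson Geometry of the Moduli Space of $SU(n\geq3)$ (Calabi-Yau) Manifolds I} --- Comm. Math. Phys. {\bf 126} (1989), 325--346.

[WX25]\, X. Wan, W. Xia --- {\it Obstructions of Deforming Complex Structures and Cohomology Contractions} --- arXiv:2512.02446.

}

\end{document}
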